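\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Fl}{\mathrm{H}}
\newcommand{\FP}{\mathcal{FP}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}

\title[Voronoi cells of flow lattices]{Voronoi Cells of Flow Lattices and Strongly Connected Orientations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Amini's theorem, conjectured by Caporaso and Viviani, that the faces of the Voronoi cell of the flow lattice of a graph correspond, as a poset, to the strongly connected orientations of its subgraphs. The proof allows arbitrary edge lengths. It rests on two elementary facts: an Eulerian directed multigraph splits into circuits, and a face of a polyhedron is determined by the inequalities which are tight on it.
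\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flows}
Let $G=(V,E)$ be a finite connected graph; loops and parallel edges are allowed. Every edge, loops included, gives two opposite \emph{arcs} $e$ and $\bar e$, and $\E$ is the set of all arcs. A \emph{chain} is a vector $x\in\R^{\E}$ with $x_{\bar e}=-x_e$ for all $e$. We write $(e)$ for the chain equal to $1$ on $e$, to $-1$ on $\bar e$, and to $0$ elsewhere. A chain is a \emph{flow} if, at each vertex, its values on the outgoing arcs add up to zero. The flows form a vector space $\Fl$, and the integer flows form a lattice $\Lambda$ which spans $\Fl$. The \emph{genus} of a graph is the dimension of its space of flows.

\subsection{The quadratic form and the Voronoi cell}
Fix lengths $\ell_e=\ell_{\bar e}>0$; the unweighted case is $\ell\equiv1$. For chains $x$ and $y$, put
\[
\langle x,y\rangle=\frac12\sum_{e\in\E}\ell_e\,x_e\,y_e,\qquad q(x)=\langle x,x\rangle ,
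\]
so that $\langle x,(e)\rangle=\ell_ex_e$. Let $\pi$ be the orthogonal projection from chains onto $\Fl$. The \emph{Voronoi cell} of the origin is the polytope of all $x\in\Fl$ with $q(x)\le q(x-\lambda)$ for every $\lambda\in\Lambda$, that is,
\[
V_O=\bigl\{\,x\in\Fl \;\big|\; 2\langle x,\lambda\rangle\le q(\lambda)\ \text{ for all }\lambda\in\Lambda\,\bigr\}.
\]
The other cells are its translates $V_\lambda=V_O+\lambda$. Let $\FP$ be the set of non-empty faces of $V_O$, including $V_O$ itself, ordered by inclusion.

\subsection{Strongly connected orientations}
We disregard isolated vertices. An orientation of a subgraph of $G$ is then a set $D\subseteq\E$ which contains no pair $\{e,\bar e\}$. It is \emph{strongly connected} if, within each connected component of the subgraph, every vertex can be reached from every other one along arcs of $D$. This amounts to asking that the tail of each arc of $D$ can be reached from its head, in other words, that $D$ is a union of oriented cycles. Let $\SC$ be the set of all such $D$, the empty set included, with the order $D\preceq D'$ if $D\supseteq D'$.

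\begin{theorem}[Amini \cite{Ami}]\label{thm:main}
There is an isomorphism of posets $\phi:\FP\to\SC$.
\end{theorem}

The statement is the first part of \cite[Conjecture 5.2.8]{CV}, and it responds to a question in \cite{BHN}. Amini's proof begins by determining which cells meet $V_O$ and bounding the dimensions of the intersections. It then shows that $\phi$ is well defined and injective. For surjectivity, it constructs the vertices of $V_O$ from systems of linear equations, and obtains the face of $D$ as a convex hull over the strongly connected extensions of $D$. Dancso and Lim \cite{DL} carried this proof over to regular matroids.

A second route, indicated in \cite[\S2.2]{MPSV}, goes through zonotopes and has three steps. First, $V_O$ is the projection of a cube. This is due to Oda and Seshadri \cite[Proposition 5.2]{OS}, see also \cite[\S1]{Oda}, and it is derived in \cite{Val,MPSV} from a refined Farkas lemma. Second, the faces of a zonotope correspond to the covectors of an oriented matroid \cite[Proposition 2.2.2]{BLSWZ}. Third, these covectors are identified with the elements of $\SC$ by decomposing flows into circuits.

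The proof below consists of three lemmas of a few lines each. It keeps the decomposition into circuits, which both routes use, and applies it once. It needs neither the projection theorem nor the face theory of zonotopes, and it does not study neighbouring cells, facets, vertices or extensions of orientations. Two observations make this possible. If opposite arcs are not allowed to cancel, one subtraction shows that $\phi$ is both well defined and an order embedding. And surjectivity can be checked by evaluating the inequalities of $V_O$ at one explicit point for each $D$.

The ingredients themselves are borrowed. The description of $V_O$ by circuit inequalities is classical \cite{OS,BHN}. The costs in which we express it come from minimum cost flow theory, and are used for the closest vector problem in \cite[\S3]{MPSV}. The map $\phi$ and the idea of adding up all the tight circuits are Amini's. Our explicit points are the centres of the faces in the zonotope picture.

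Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:quot} uses the same points to prove the second part of the conjecture, which was also settled in \cite{Ami}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For a finite multiset $W$ of arcs, put $x^W=\sum_{e\in W}(e)$ and $\ell(W)=\sum_{e\in W}\ell_e$, counting multiplicities. Call $W$ \emph{Eulerian} if each vertex is entered and left by equally many of its arcs, or equivalently if $x^W\in\Lambda$. A sum of Eulerian multisets is Eulerian, and so is a difference when one contains the other. Opposite arcs do not cancel in a multiset: the pair $\{e,\bar e\}$ is Eulerian and has length $2\ell_e$.

A \emph{circuit} is the set of arcs of a non-trivial closed oriented walk in which no vertex is repeated, apart from the return to the start. We allow loops, and also the walk $e,\bar e$ along an edge which is not a loop. Circuits are Eulerian, and there are finitely many of them. Moreover,
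\begin{equation}\label{eq:split}
\textit{every Eulerian multiset is a sum of circuits.}
\end{equation}
Indeed, follow its arcs until a vertex repeats, remove the resulting circuit, and use induction.

\subsection{Inequalities for $V_O$}
For $x\in\Fl$, define the \emph{cost} of a multiset $W$ by
\[
c_x(W)=\ell(W)-2\langle x,x^W\rangle .
\]
It is additive in $W$ and affine in $x$.

\begin{lemma}\label{lem:cost}
For $x\in\Fl$, the following are equivalent:
\begin{itemize}
\item[(i)] $x\in V_O$;
\item[(ii)] $c_x(C)\ge0$ for every circuit $C$;
\item[(iii)] $c_x(W)\ge0$ for every Eulerian multiset $W$.
\end{itemize}
\end{lemma}

\begin{proof}
A circuit repeats no arc, so (i) gives $2\langle x,x^C\rangle\le q(x^C)\le\ell(C)$, which is (ii). By \eqref{eq:split}, (ii) implies (iii). Assume (iii) and let $\lambda\in\Lambda$. Let $W$ consist of $\lambda_e$ copies of each arc $e$ with $\lambda_e>0$. Then $x^W=\lambda$, so $W$ is Eulerian, and
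\[
2\langle x,\lambda\rangle\le\ell(W)=\sum_{\lambda_e>0}\ell_e\lambda_e\le\sum_{\lambda_e>0}\ell_e\lambda_e^2=q(\lambda).\qedhere
\]
\end{proof}

\subsection{The order embedding $\phi$ of $\FP$ into $\SC$}
For $F\in\FP$, let $\U_F$ be the set of circuits whose cost vanishes on all of $F$, and put
\[
\phi(F)=\bigcup_{C\in\U_F}C\ \subseteq\ \E .
\]
By Lemma~\ref{lem:cost}, $V_O$ is defined by the finite system (ii). As for any polyhedron (see \cite[\S8.3]{Sch}), a face is obtained by turning into equalities those inequalities which are tight on it. Hence
\begin{equation}\label{eq:faces}
F\subseteq F'\iff \U_F\supseteq\U_{F'} .
\end{equation}

\begin{lemma}\label{lem:embed}
For $F\in\FP$, we have $\phi(F)\in\SC$, and $\U_F$ is the set of all circuits contained in $\phi(F)$.
\end{lemma}

\begin{proof}
Let $x\in F$, and let the multiset $Z$ be the sum of the circuits in $\U_F$. For any Eulerian set $W\subseteq\phi(F)$, the difference $Z-W$ is an Eulerian multiset, and
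\[
0=c_x(Z)=c_x(W)+c_x(Z-W).
\]
Both terms are non-negative by Lemma~\ref{lem:cost}, so $c_x(W)=0$. Thus every circuit in $\phi(F)$ belongs to $\U_F$. Also, $\phi(F)$ contains no pair $\{e,\bar e\}$, since such a pair costs $2\ell_e>0$. Being a union of circuits, $\phi(F)$ therefore lies in $\SC$.
\end{proof}

\subsection{An explicit point in each face}
For $D\in\SC$, put $p^D=\frac12\,\pi(x^D)$.

\begin{lemma}\label{lem:point}
The point $p^D$ lies in $V_O$, and a circuit has cost zero at $p^D$ if and only if it is contained in $D$.
\end{lemma}

\begin{proof}
Let $C$ be a circuit. Since $x^C$ is a flow, $2\langle p^D,x^C\rangle=\langle x^D,x^C\rangle$, and so
\[
c_{p^D}(C)=\sum_{e\in C}\ell_e\,\bigl(1-x^D_e\bigr).
\]
The term of $e$ is zero if $e\in D$ and positive otherwise. Now apply Lemma~\ref{lem:cost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:faces} and Lemma~\ref{lem:embed}, $\phi$ maps $\FP$ to $\SC$, and
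\[
F\subseteq F'\iff\U_F\supseteq\U_{F'}\iff\phi(F)\supseteq\phi(F').
\]
So $\phi$ is an isomorphism onto its image. Given $D\in\SC$, let $F_D$ be the face of $V_O$ cut out by the equations $c_x(C)=0$ for the circuits $C\subseteq D$. By Lemma~\ref{lem:point}, it contains $p^D$, where no other circuit has cost zero. Hence $\phi(F_D)$ is the union of the circuits contained in $D$, which is $D$.
\end{proof}

This finishes the proof. We add a complement, which shows that the gradings agree.

\begin{proposition}\label{prop:dim}
The point $p^D$ lies in the relative interior of $F_D$, and the codimension of $F_D$ is the genus of the subgraph underlying $D$.
\end{proposition}

\begin{proof}
The inequalities of the circuits $C\not\subseteq D$ are strict at $p^D$. So, near $p^D$, the face $F_D$ coincides with the affine space defined by $c_x(C)=0$ for $C\subseteq D$. It remains to see that these $x^C$ span all the flows of the subgraph. Let $\lambda$ be an integer flow of the subgraph, and let $Z$ be the sum of the circuits in $D$. For a large integer $N$, the flow $\lambda+Nx^Z$ is positive on $D$, and so equals $x^W$ for an Eulerian multiset $W$ of arcs of $D$. By \eqref{eq:split}, $\lambda=x^W-Nx^Z$ lies in the span.
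\end{proof}

\section{The quotient posets}\label{sec:quot}

Two faces of $V_O$ are called equivalent if one is a translate of the other by a vector of $\Lambda$. Two elements $D,D'$ of $\SC$ are called equivalent, written $D\sim D'$, if they orient the same edges and have the same out-degree at every vertex. Let $\overline{\FP}$ and $\overline{\SC}$ be the sets of classes. In each of them, one class lies below another if this holds for some pair of representatives. On $\overline{\FP}$, this relation is transitive because translations carry faces to faces, and antisymmetric by comparison of dimensions.

\begin{theorem}[Amini \cite{Ami}]\label{thm:quot}
The map $\phi$ induces an isomorphism of posets $\overline{\FP}\to\overline{\SC}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to match the two equivalence relations. The chain $x^D-x^{D'}$ has even coordinates exactly when $D$ and $D'$ orient the same edges. In that case, it is a flow exactly when the out-degrees agree. Thus $D\sim D'$ if and only if $x^D-x^{D'}\in2\Lambda$.

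Suppose that $x^D-x^{D'}=2\lambda$ with $\lambda\in\Lambda$. Then $p^D=p^{D'}+\lambda$. By Proposition~\ref{prop:dim}, this point is in the relative interior of both the face $F_D$ of $V_O$ and the face $F_{D'}+\lambda$ of $V_\lambda$. Now $V_O\cap V_\lambda$ is a face of both cells, cut out by $q(x)=q(x-\lambda)$. So $F_D$ and $F_{D'}+\lambda$ both equal the smallest face of $V_O\cap V_\lambda$ containing $p^D$.

Conversely, suppose that $F_D=F_{D'}+\lambda$ with $\lambda\in\Lambda$. Then $p^D\in V_O\cap V_\lambda$, and therefore
\[
0=q(\lambda)-2\langle p^D,\lambda\rangle=\sum_{\lambda_e>0}\ell_e\,\lambda_e\,\bigl(\lambda_e-x^D_e\bigr).
\]
No term is negative, so $\lambda_e=x^D_e=1$ whenever $\lambda_e>0$. This means that $\lambda=x^W$ for an Eulerian set $W\subseteq D$. Let $D''$ be obtained from $D$ by reversing the arcs of $W$. By \eqref{eq:split}, we are reversing arc-disjoint circuits, which does not affect reachability, so $D''\in\SC$. We have $x^{D''}=x^D-2\lambda$. Hence $D''\sim D$, and $p^{D''}=p^D-\lambda$ lies in the relative interiors of both $F_{D''}$ and $F_{D'}$. It follows that $D'=D''\sim D$.
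\end{proof}

\section{Concluding remarks}

\subsection*{The projected cube}
The theorem of Oda and Seshadri, which is the input of the zonotope route, comes out here as a consequence. Let $Q$ be the cube of chains $y$ with $|y_e|\le\frac12$ for all $e$. Every face of $V_O$ contains a point $p^D\in\pi(Q)$. In particular, the vertices of $V_O$ lie in $\pi(Q)$, so $V_O\subseteq\pi(Q)$. Conversely, for $y\in Q$ and a circuit $C$, we have $c_{\pi(y)}(C)=\sum_{e\in C}\ell_e(1-2y_e)\ge0$. Hence $V_O=\pi(Q)$.

\subsection*{Regular matroids}
Let $\Fl\subseteq\R^E$ be the kernel of a totally unimodular matrix, and let $\Lambda=\Fl\cap\mathbb Z^E$. Take as arcs the elements of $E$ with a sign attached, and call a multiset $W$ Eulerian if $x^W\in\Lambda$. Call a vector $\gamma\in\Lambda$ \emph{primitive} if its entries are in $\{0,\pm1\}$ and its support is minimal among those of the non-zero vectors of $\Fl$. Take as circuits the pairs $\{e,\bar e\}$ and the sets $\{e\in\E\mid\gamma_e=1\}$ with $\gamma$ primitive. Let $\SC$ consist of the unions of circuits which contain no pair $\{e,\bar e\}$.

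By a theorem of Tutte \cite[5.43]{Tut}, every $\lambda\in\Lambda$ is a sum of primitive vectors $\gamma$, each of which is positive only on arcs where $\lambda$ is positive. Applied to an Eulerian multiset from which all opposite pairs have been removed, this gives \eqref{eq:split}. Section~\ref{sec:proof} uses no other property of graphs, so it also proves the theorem of Dancso and Lim \cite{DL}, with arbitrary positive lengths.

\end{document}
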